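\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maindef}{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Hyperbolicity of dual spaces]{A short proof that dual spaces of geodesic currents are hyperbolic}
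\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Rosa and Mart\'inez-Granado showed that the dual space of a geodesic current is Gromov hyperbolic, and that its optimal constant can be read from the masses of opposite boxes of geodesics. We give a short, self-contained proof. Given four points, we prolong the two diagonals to infinity. The four endpoints are the corners of the required box, as one checks one geodesic at a time with the triangle inequality on the real line. Atoms and quadruples in non-convex position need no separate treatment, and the surface may have boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A measured lamination on a hyperbolic surface $X$ provides a way of measuring distances in the universal cover $\wt{X}$: two points are as far apart as the mass of the leaves between them. Because leaves never cross, the resulting space is $0$-hyperbolic, and it gives rise to the dual $\mathbb{R}$-tree of the lamination~\cite{MS91}.

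Bonahon's geodesic currents~\cite{Bon86,Bon88} allow the leaves to cross. Burger, Iozzi, Parreau and Pozzetti~\cite[Section~4]{BIPP21} carried the same recipe over to this setting. Throughout, $X$ is a compact hyperbolic surface, closed or with geodesic boundary.

\begin{maindef}[Dual space]
Let $\mu$ be a geodesic current on $X$. For $x,y\in\wt{X}$ put
\[
d_\mu(x,y)=\tfrac12\,\mu\bigl(G[x,y)\bigr)+\tfrac12\,\mu\bigl(G(x,y]\bigr),
\]
where $G(\tau)$ is the set of geodesics that meet the segment $\tau$ transversely. Identifying points at $d_\mu$-distance zero yields a metric space $X_\mu$, the dual space of $\mu$.
\end{maindef}

Crossings are what keep $X_\mu$ from being tree-like, and their effect can be measured exactly. Cut the circle at infinity into four consecutive intervals. The geodesics joining the first to the third form a \emph{box} $B$, and those joining the second to the fourth form the \emph{opposite box} $B^\perp$. Write $\B$ for the collection of all boxes. The following is the first main theorem of De Rosa and Mart\'inez-Granado~\cite[Theorem~A]{DM}, and the purpose of this note is to give a simpler proof of it.

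\begin{mainthm}[Hyperbolicity]
\label{thm:intro}
For every geodesic current $\mu$ on $X$, the number
\[
\delta_\mu=\sup_{B\in\B}\min\{\mu(B),\mu(B^\perp)\}
\]
is finite, and $X_\mu$ is $\delta$-hyperbolic if and only if $\delta\geq\delta_\mu$.
\end{mainthm}

Theorem~\ref{thm:intro} is proved below as Theorem~\ref{thm:main}.

The four-point condition for $x,y,z,w$ compares $d_\mu(x,z)+d_\mu(y,w)$ with the two other sums of the same kind. Our observation is that a geodesic can contribute positively to one of these two differences only if it crosses both diagonals $[x,z]$ and $[y,w]$, and that the directions in which it crosses them decide which difference it contributes to. Now prolong the diagonals to complete geodesics. The two kinds of crossing then become the two opposite boxes cut out by the four ideal endpoints. Compare Figure~\ref{fig:proof}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.2]
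\begin{scope}
\draw (0,0) circle (1);
\draw[dashed] (-0.707,-0.707)--(0.707,0.707);
\draw[dashed] (-0.340,0.940)--(0.940,-0.340);
\draw[very thick] (-0.5,-0.5)--(0.1,0.1);
\draw[very thick] (-0.1,0.7)--(0.7,-0.1);
\draw[blue] (-1,0)--(1,0);
\node[blue,above] at (-0.7,0) {$\gamma$};
\fill (0.1,0.1) circle (0.025) node[above left] {$x$};
\fill (-0.1,0.7) circle (0.025) node[below left] {$y$};
\fill (-0.5,-0.5) circle (0.025) node[below right] {$z$};
\fill (0.7,-0.1) circle (0.025) node[below left] {$w$};
\node at (0.80,0.80) {$\xi$};
\node at (-0.39,1.07) {$\eta$};
\node at (-0.80,-0.80) {$\zeta$};
\node at (1.07,-0.39) {$\omega$};
\end{scope}
\begin{scope}[xshift=3cm]
\draw (0,0) circle (1);
\foreach \a/\j in {0/1,90/2,180/3,270/4}{
  \draw[line width=2pt] ({\a-12}:1) arc ({\a-12}:{\a+12}:1);
  \draw ({\a+12}:1)--({\a+78}:1);
  \node at (\a:1.18) {$K_{\j}$};
  \fill ({\a+45}:0.839) circle (0.025);
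}
\draw[very thick] (45:0.839)--(225:0.839);
\draw[very thick] (135:0.839)--(315:0.839);
\draw[blue] (7:1)--(173:1);
\node[blue,above] at (-0.6,0.12) {$\gamma$};
\node at (58:0.72) {$x$};
\node at (122:0.72) {$y$};
\node at (238:0.72) {$z$};
\node at (302:0.72) {$w$};
\end{scope}
\end{tikzpicture}
\caption{The two halves of the proof, in the Klein model. Left: four points determine the corners of a box. Right: a box determines four points.}
\label{fig:proof}
\end{figure}

The proof in~\cite[Section~6]{DM} prolongs the sides of a quadrilateral instead. It passes through identities between the masses of several families of geodesics and through an auxiliary constant, and it is written for points in convex position. None of this is needed here, and we use no result of~\cite{DM}. Hyperbolicity alone, without the constant, also follows from work of Cantrell and Reyes~\cite{CR25}. We say more about both arguments, and about the ideas we borrow, in Subsection~\ref{subsec:relation}. The other theorems of~\cite{DM} are not discussed in this note.

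\subsection{Outline}

In Section~\ref{sec:background} we fix conventions for currents, boxes and the four-point condition.

In Section~\ref{sec:dual} we write $d_\mu$ as an integral of pseudo-distances, one for each geodesic.

In Section~\ref{sec:hyp} we prove Theorem~\ref{thm:intro}, draw two consequences, and compare with earlier work.

\section{Background}
\label{sec:background}

\subsection{Geodesic currents and boxes}

We regard $\wt{X}$ as a closed convex subset of $\HH$, on which $\Gamma=\pi_1(X)$ acts cocompactly. Its ideal boundary $\partial\wt{X}$ is a closed subset of $S^1=\partial\HH$, and is the whole circle if $X$ is closed. The word \emph{geodesic} always refers to a complete unoriented geodesic of $\HH$. Those with both endpoints in $\partial\wt{X}$ are contained in $\wt{X}$.

A \emph{geodesic current} is a $\Gamma$-invariant Borel measure on the space of geodesics that is finite on compact sets and is carried by the geodesics contained in $\wt{X}$. Recall that the geodesics meeting a given compact subset of $\HH$ form a compact set.

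\begin{definition}[Boxes]
For disjoint $I,J\subset S^1$, let $I\times J$ be the set of geodesics with one endpoint in each. Let $I_1,I_2,I_3,I_4$ be non-empty intervals, in cyclic order, that partition $S^1$. They may be open, closed or half-open. The corresponding \emph{box} and \emph{opposite box} are
\[
B=I_1\times I_3,\qquad B^\perp=I_2\times I_4 .
\]
We call $B$ \emph{non-degenerate} if none of the four intervals is a single point.
\end{definition}

If $X$ has boundary, one could partition $\partial\wt{X}$ in place of $S^1$. This gives the same $\delta_\mu$: every partition of $\partial\wt{X}$ into four consecutive intervals extends to $S^1$, and a partition of $S^1$ in which some $I_j$ misses $\partial\wt{X}$ contributes $0$.

\subsection{The four-point condition}

\begin{definition}[Defects]
The two \emph{defects} of an ordered quadruple $(x,y,z,w)$, with respect to a pseudo-distance $d$, are
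\begin{align*}
\Delta&=\tfrac12\bigl(d(x,z)+d(y,w)-d(x,y)-d(z,w)\bigr),\\
\Delta^\perp&=\tfrac12\bigl(d(x,z)+d(y,w)-d(x,w)-d(y,z)\bigr).
\end{align*}
We say that $d$ is \emph{$\delta$-hyperbolic} if $\min\{\Delta,\Delta^\perp\}\leq\delta$ for every ordered quadruple.
\end{definition}

This is Gromov's four-point condition~\cite[p.~410]{BH99}, normalized as in~\cite{DM}: of the three sums of distances obtained by pairing off four points, the two largest differ by at most $2\delta$. It holds for $X_\mu$ exactly when it holds for $(\wt{X},d_\mu)$, so we work in $\wt{X}$ from now on.

\section{Dual space of a geodesic current}
\label{sec:dual}

\begin{definition}[Side function]
For a geodesic $\gamma$, let $h_\gamma\colon\HH\to\{0,\frac12,1\}$ be equal to $0$ on one side of $\gamma$, to $\frac12$ on $\gamma$, and to $1$ on the other side. Put
\[
d_\gamma(x,y)=|h_\gamma(x)-h_\gamma(y)|.
\]
Exchanging the sides replaces $h_\gamma$ by $1-h_\gamma$, and does not affect the pseudo-distance $d_\gamma$.
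\end{definition}

Two distinct geodesics are either disjoint or cross at a single point. Hence:
\begin{itemize}
\item[$(*)$] Along any geodesic $\ell$, the function $h_\gamma$ is monotone. If it is not constant, then $\ell$ crosses $\gamma$, and the endpoints of $\ell$ lie strictly on opposite sides of $\gamma$.
\end{itemize}

\begin{lemma}
\label{lem:integral}
For all $x,y\in\wt{X}$ we have $d_\mu(x,y)=\int d_\gamma(x,y)\,d\mu(\gamma)<\infty$.
\end{lemma}

\begin{proof}
We may assume $x\neq y$. The value $d_\gamma(x,y)$ is $1$ if $\gamma$ crosses $[x,y]$ at an interior point, $\frac12$ if it crosses at an endpoint, and $0$ otherwise. As a function of $\gamma$, it is therefore the average of the indicator functions of $G[x,y)$ and $G(x,y]$. These are Borel sets with compact closure.
\end{proof}

Write $\Delta_\mu,\Delta_\mu^\perp$ for the defects with respect to $d_\mu$, and $\Delta_\gamma,\Delta_\gamma^\perp$ for those with respect to $d_\gamma$. For every quadruple, $\Delta_\gamma\leq 1$ and $\Delta_\gamma^\perp\leq1$, and by Lemma~\ref{lem:integral}
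\begin{equation}
\label{eq:defects}
\Delta_\mu=\int\Delta_\gamma\,d\mu(\gamma),\qquad
\Delta_\mu^\perp=\int\Delta_\gamma^\perp\,d\mu(\gamma).
\end{equation}

\section{Hyperbolicity}
\label{sec:hyp}

In this section we show that the pair $(\Delta_\mu,\Delta_\mu^\perp)$ and the pair $(\mu(B),\mu(B^\perp))$ control each other.

\subsection{From points to boxes}

\begin{proposition}
\label{prop:upper}
If $x,y,z,w\in\wt{X}$ satisfy $\Delta_\mu>0$ and $\Delta_\mu^\perp>0$, then there is a non-degenerate box $B$ with
\[
\Delta_\mu\leq\mu(B)\qquad\text{and}\qquad\Delta_\mu^\perp\leq\mu(B^\perp).
\]
\end{proposition}

\begin{proof}
Since $\Delta_\mu>0$, the triangle inequality shows that $x\neq z$ and $y\neq w$. Prolong $[x,z]$ and $[y,w]$ to geodesics, and let $\xi,\eta,\zeta,\omega\in S^1$ be their endpoints beyond $x,y,z,w$, respectively. Let $S$ be the set of geodesics that strictly separate $\{\xi,\eta\}$ from $\{\zeta,\omega\}$, and $S^\perp$ the set of those that strictly separate $\{\xi,\omega\}$ from $\{\eta,\zeta\}$.

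Fix a geodesic $\gamma$, write $h=h_\gamma$, and put $u=h(x)-h(z)$ and $v=h(y)-h(w)$. If $uv\leq0$, then
\[
d_\gamma(x,z)+d_\gamma(y,w)=|u-v|\leq|h(x)-h(y)|+|h(z)-h(w)|,
\]
which says that $\Delta_\gamma\leq0$. If $uv>0$, we may choose the sides so that $u,v>0$. By $(*)$, the points $\xi,\eta$ are then strictly on the side where $h=1$, and $\zeta,\omega$ are strictly on the other side. So $\gamma\in S$. As $\Delta_\gamma\leq1$, Equation~\eqref{eq:defects} gives $\Delta_\mu\leq\mu(S)$. Exchanging $y$ and $w$ gives $\Delta_\mu^\perp\leq\mu(S^\perp)$.

In particular, $S$ and $S^\perp$ are non-empty. Hence $\xi,\eta,\zeta,\omega$ are distinct, and $\xi$ is adjacent to both $\eta$ and $\omega$ in their cyclic order. For a suitable orientation of $S^1$ that order is thus $\xi,\eta,\zeta,\omega$, and
\[
S\subset[\eta,\zeta)\times[\omega,\xi)=:B,\qquad
S^\perp\subset[\zeta,\omega)\times[\xi,\eta)=B^\perp. \qedhere
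\]
\end{proof}

\subsection{From boxes to points}

\begin{proposition}
\label{prop:lower}
Let $B$ be any box, and let $0\leq s<\mu(B)$ and $0\leq t<\mu(B^\perp)$. Then some $x,y,z,w\in\wt{X}$ satisfy $\Delta_\mu>s$ and $\Delta_\mu^\perp>t$.
\end{proposition}

\begin{proof}
Each $I_j$ is an increasing union of compact intervals, so there are compact intervals $K_j\subset I_j$, possibly points, with
\[
\mu(K_1\times K_3)>s,\qquad \mu(K_2\times K_4)>t .
\]
Shrinking them without changing these masses, we may assume that their endpoints lie in $\partial\wt{X}$. The convex hull $P$ of the four disjoint intervals $K_j$ is bounded in $\HH$ by four geodesics $g_1,\dots,g_4\subset\wt{X}$, where $g_j$ spans the gap between $K_j$ and $K_{j+1}$ (indices mod~$4$). Pick any $x\in g_1$, $y\in g_2$, $z\in g_3$ and $w\in g_4$.

These points lie in cyclic order on the boundary of the convex set $P$, so $[x,z]$ and $[y,w]$ meet at a point $o$. For every geodesic $\gamma$, the monotonicity in $(*)$ gives
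\[
d_\gamma(x,z)+d_\gamma(y,w)=d_\gamma(x,o)+d_\gamma(y,o)+d_\gamma(z,o)+d_\gamma(w,o),
\]
and so $\Delta_\gamma\geq0$ and $\Delta_\gamma^\perp\geq0$ by the triangle inequality. A geodesic $\gamma\in K_1\times K_3$ is disjoint from every $g_j$ and separates $g_1\cup g_2$ from $g_3\cup g_4$, so it has $\Delta_\gamma=1$. In the same way, a geodesic $\gamma\in K_2\times K_4$ has $\Delta_\gamma^\perp=1$. Now apply Equation~\eqref{eq:defects}.
\end{proof}

\subsection{The optimal constant}

Invariance of $\mu$ enters only through the next lemma. Fix a compact set $C\subset\wt{X}$ whose $\Gamma$-translates cover $\wt{X}$, and let $M_\mu<\infty$ be the mass of the geodesics that pass within hyperbolic distance $2$ of $C$.

\begin{lemma}
\label{lem:finite}
Every non-degenerate box satisfies $\min\{\mu(B),\mu(B^\perp)\}\leq M_\mu$.
\end{lemma}

\begin{proof}
Let $o$ be the crossing point of the two geodesics that join opposite corners of the partition. Seen from $o$, one of $B,B^\perp$ is the product of two antipodal intervals of angle at most $\pi/2$. A geodesic in this box subtends an angle $\alpha\geq\pi/2$ at $o$. By the formula for the angle of parallelism, its distance $r$ from $o$ satisfies $\cosh r=1/\sin(\alpha/2)\leq\sqrt2$. It therefore meets the unit disc $D$ centered at $o$.

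If $D$ misses $\wt{X}$, the box has mass $0$. Otherwise some $\Gamma$-translate of $D$ lies within distance $2$ of $C$, and the box has mass at most $M_\mu$.
\end{proof}

\begin{theorem}
\label{thm:main}
For every geodesic current $\mu$ on $X$,
\[
\sup_{x,y,z,w\in\wt{X}}\min\{\Delta_\mu,\Delta_\mu^\perp\}=\delta_\mu<\infty .
\]
That is, $X_\mu$ is $\delta_\mu$-hyperbolic, and no smaller constant works.
\end{theorem}

\begin{proof}
The supremum is non-negative, as we see by taking four equal points. It is at most $\delta_\mu$ by Proposition~\ref{prop:upper}, and at least $\delta_\mu$ by Proposition~\ref{prop:lower} with $s=t$. It is at most $M_\mu$ by Proposition~\ref{prop:upper} and Lemma~\ref{lem:finite}.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}. We record two known consequences. For the first, which is in~\cite[Section~6]{DM}, recall that $\mu$ is a measured lamination when no two geodesics in its support cross.

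\begin{corollary}
The measured laminations are exactly the currents with $0$-hyperbolic dual space.
\end{corollary}

\begin{proof}
If $B$ and $B^\perp$ both have positive mass, each contains a geodesic of the support, and these two geodesics cross. Conversely, two crossing geodesics of the support lie in the interiors of a pair of opposite boxes, which then have positive mass.
\end{proof}

For $\epsilon>0$, a pseudo-distance is \emph{$\epsilon$-strongly hyperbolic} in the sense of Nica and \v{S}pakula~\cite{NS16} if $e^{-\epsilon\Delta}+e^{-\epsilon\Delta^\perp}\geq1$ for all quadruples. A criterion in terms of boxes was found by Jyothis and Mart\'inez-Granado~\cite[Section~3]{JM26}. Our two propositions give it directly.

\begin{corollary}
The dual space $X_\mu$ is $\epsilon$-strongly hyperbolic if and only if $e^{-\epsilon\mu(B)}+e^{-\epsilon\mu(B^\perp)}\geq1$ for every box $B$.
\end{corollary}

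\begin{proof}
The inequality $e^{-\epsilon s}+e^{-\epsilon t}<1$ forces $s,t>0$. It persists when $s$ and $t$ are increased, and also when they are decreased slightly. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, it holds for the defects of some quadruple if and only if it holds for the masses of some pair of opposite boxes.
\end{proof}

\subsection{Dependence on the metric structure}

In~\cite[Section~5]{DM}, Theorem~\ref{thm:intro} is also stated for the Hilbert metric of a strictly convex projective structure on a closed surface. There the geodesics are the chords of a strictly convex domain. Lemma~\ref{lem:integral} and Propositions~\ref{prop:upper} and~\ref{prop:lower} apply word for word, with that domain in place of the Klein disc, so the optimal constant is again $\delta_\mu$. This number depends only on $\mu$ and the cyclic order at infinity. Its finiteness therefore follows from the hyperbolic case, by transporting $\mu$ along the equivariant homeomorphism between the two boundary circles.

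\subsection{Relation to earlier work}
\label{subsec:relation}

The closest argument is that of De Rosa and Mart\'inez-Granado~\cite[Section~6]{DM}. For a convex quadrilateral, they use an identity of Otal~\cite[p.~154]{Ota90}, in two half-open versions, to express each defect through the geodesics that cross a pair of opposite sides. They trap these families between an inner and an outer box, obtained by prolonging the sides, and compare $\delta_\mu$ with a second constant defined by the families. In Proposition~\ref{prop:upper} a single pointwise inequality and a single box replace these steps. To our knowledge, this use of the prolonged diagonals is new. The idea of moving the center of a box into a compact set, in Lemma~\ref{lem:finite}, is theirs. We have only replaced their limiting argument and its three cases by an angle estimate.

Their proof begins by relabeling the four points so that $[x,z]$ and $[y,w]$ meet. This cannot be done when one point is interior to the triangle spanned by the other three, and such quadruples do matter.

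\begin{example}[Non-convex position]
Let $\mu$ give mass $1$ to each lift of a closed geodesic that has a double point. In the Klein model, take affine coordinates whose axes are the two lifts through a preimage of that point. Let $x,y,z,w$ be the points $(1,1)$, $(-1,7)$, $(-5,-5)$, $(7,-1)$, scaled so that no other lift meets their convex hull. Then $x$ is interior to the triangle $yzw$, and yet $\Delta_\mu=\Delta_\mu^\perp=1$. This is the configuration on the left of Figure~\ref{fig:proof}: the diagonals are disjoint, but their prolongations cross.
\end{example}

Cantrell and Reyes~\cite[Section~6]{CR25} take a coarse approach. They place the restriction of $d_\mu$ to an orbit in a class of invariant pseudo-metrics on hyperbolic groups, all of which they show to be roughly geodesic and hyperbolic. That route is much more general, but it does not identify the constant.

Finally, Lemma~\ref{lem:integral} is the usual description of the metric of a space with measured walls~\cite{CMV04,CDH10}, with the value $\frac12$ on the wall accounting for atoms. The principle that four-point defects come from the walls splitting a quadruple into two pairs is familiar from the split decomposition of Bandelt and Dress~\cite{BD92}.

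\begin{thebibliography}{BIPP21}

\bibitem[BD92]{BD92}
H.-J. Bandelt and A.~W.~M. Dress, \emph{A canonical decomposition theory for metrics on a finite set}, Adv. Math. \textbf{92} (1992), 47--105.

\bibitem[Bon86]{Bon86}
F.~Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. (2) \textbf{124} (1986), 71--158.

\bibitem[Bon88]{Bon88}
F.~Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. \textbf{92} (1988), 139--162.

\bibitem[BH99]{BH99}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol. 319, Springer, 1999.

\bibitem[BIPP21]{BIPP21}
M.~Burger, A.~Iozzi, A.~Parreau, and M.~B. Pozzetti, \emph{Currents, systoles, and compactifications of character varieties}, Proc. Lond. Math. Soc. (3) \textbf{123} (2021), 565--596.

\bibitem[CR25]{CR25}
S.~Cantrell and E.~Reyes, \emph{Manhattan geodesics and the boundary of the space of metric structures on hyperbolic groups}, Comment. Math. Helv. \textbf{100} (2025), 11--59.

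\bibitem[CDH10]{CDH10}
I.~Chatterji, C.~Dru\c{t}u, and F.~Haglund, \emph{Kazhdan and Haagerup properties from the median viewpoint}, Adv. Math. \textbf{225} (2010), 882--921.

\bibitem[CMV04]{CMV04}
P.-A. Cherix, F.~Martin, and A.~Valette, \emph{Spaces with measured walls, the Haagerup property and property (T)}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1895--1908.

\bibitem[DM]{DM}
L.~De~Rosa and D.~Mart\'inez-Granado, \emph{Dual spaces of geodesic currents}, J. Topol.; arXiv:2211.05164.

\bibitem[JM26]{JM26}
M.~Jyothis and D.~Mart\'inez-Granado, \emph{Geodesic currents of coarse negative curvature}, preprint, 2026, arXiv:2605.14469.

\bibitem[MS91]{MS91}
J.~W. Morgan and P.~B. Shalen, \emph{Free actions of surface groups on $\mathbb{R}$-trees}, Topology \textbf{30} (1991), 143--154.

\bibitem[N\v{S}16]{NS16}
B.~Nica and J.~\v{S}pakula, \emph{Strong hyperbolicity}, Groups Geom. Dyn. \textbf{10} (2016), 951--964.

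\bibitem[Ota90]{Ota90}
J.-P. Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. (2) \textbf{131} (1990), 151--162.

\end{thebibliography}

\end{document}
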